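# Strict Self-Assembly at a Constant Error Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lathrop, Lutz, and Summers (2009) showed that a fibered Sierpinski triangle *strictly* self-assembles, meaning that tiles appear on the fractal and nowhere else. Their model has no errors. Molecular tiles do make errors, and the known schemes for suppressing them enlarge the tile set as the target grows.

This paper studies strict self-assembly when each site is independently faulty with a fixed probability $\varepsilon$, and an adversary controls both the faulty sites and the order of growth.

We first prove that a fixed tile set that builds targets of radius $N$ at scale $m(N)$ must have $m(m(N))=\Omega(\sqrt{\log N})$, so polylogarithmic overhead is impossible. We then prove a threshold theorem. One temperature-2 tile set, in a slab three tiles thick, reproduces every locally deterministic planar assembly with high probability whenever $\varepsilon$ is below an absolute constant. Its scale is $N^{o(1)}$ and satisfies $m(m(N))\le(\log N)^{\log\log N}$. Up to this gap, the optimal overhead is a compositional square root of the logarithm.

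## 1 Introduction

Winfree's Tile Assembly Model [15] describes crystals whose growth is programmed by the glues on their tiles. Lathrop, Lutz, and Summers [9] asked when such a crystal can take the shape of a fractal. They proved that the standard discrete Sierpinski triangle does not strictly self-assemble, while a fibered version $\mathbf T$ does. Becker, Hader, and Patitz [1] have since characterized the planar discrete self-similar fractals that strictly self-assemble.

These results assume that no tile is ever misplaced. In the experiment that motivated them [10], errors limited the correct Sierpinski patterns to one or two hundred tiles. A tile may attach despite a mismatch, start a new row on a flat facet, or nucleate a crystal away from the seed. Strict self-assembly is especially vulnerable, because it must also keep the holes of its target empty.

Circuits [14] and cellular automata [8] have *threshold theorems*: a fixed stock of components performs arbitrarily large computations, provided that each component fails with probability below a constant. As far as we know, no such theorem has been proved for tile assembly. Proofreading [16] and snaked proofreading [3] replace each tile by a block of new tile types, and the blocks in [3] have side logarithmic in the size of the target. Zig-zag tile sets [11] suppress nucleation to a degree determined by their width. The fuzzy-temperature construction [6] builds an $n\times n$ square from $O(\log n)$ tile types. In each case, larger targets call for more tile types.

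We use a noise model in the tradition of [8, 14]. Each site is faulty with probability $\varepsilon$. An adversary who knows all the faulty sites may insert, replace, or remove arbitrary tiles there at any time, and also chooses the order of all legal attachments. This allows the three kinds of error above, as well as impurities and blockages. Tiles at other sites never detach, so melting cannot undo erroneous growth. The target, of radius $N$, is to be built at some scale $m$ from a seed lying in one $m\times m$ block.

Our negative result (Theorem 3.1) is that any fixed tile set needs
$$m(m(N))=\Omega\big(\sqrt{\log N}\big).$$
The reason is that faults can forge the seeds of smaller assemblies.

Our positive result (Theorem 5.6) is a threshold theorem that nearly meets this bound. There are constants $\varepsilon_0>0$ and $C$ and a single tile set $U$ with the following property. Given any locally deterministic tile assembly system and any large $N$, a suitable seed makes $U$ build the radius-$N$ part of that system's assembly at a scale $m(N)=N^{o(1)}$ with
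$$m(m(N))\le(\log N)^{\log\log N}.$$
For $\varepsilon\le\varepsilon_0$, with probability at least $1-N^{-2}$, no adversary can spoil more than a fraction $C\varepsilon+o(1)$ of any block within $2N$ blocks of the seed. This covers the blocks that should stay empty as well as those that should be filled. The construction uses two layers of cubic tiles for wiring and a third for the shape.

Several ingredients are borrowed. Error correction by a system that simulates itself is due to Gács [8]. We obtain self-simulation from the recursion theorem, with a growing zoom factor, as Durand, Romashchenko, and Shen [7] did for static tilings. Self-simulation also underlies the error-free fractals of [1]. Our voting uses the intersecting quorums of asynchronous Byzantine agreement [2]. Sterling [13] related faults in self-assembly to faults in distributed systems, and the third dimension is exploited in [4, 5, 13].

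The main difficulty is that faults create misaligned copies of the hierarchy at every level, and these compete with the true copy for space. We handle this in two separate steps. First, a competitor can only *prevent* attachments, so the growth of each false copy can be bounded without regard to the others. Second, the true copy can complete its work while avoiding every site that any false copy could reach.

The constants we obtain are far from practical. Also, our noise is bounded per site, whereas errors in the kinetic model of [15] accumulate over time. We make no claim about that model.

## 2 Preliminaries

### 2.1 Notation and Terminology

Logarithms are base 2. Elements of $\mathbb Z^2$ are *points*, and $|\cdot|$ is the maximum norm. The *slab* is $\Lambda=\mathbb Z^2\times\{0,1,2\}$. Its element $(x,z)$ is the *site* over $x$ in *layer* $z$. Distances between sites are those between the underlying points. The *$m$-block* with index $v\in\mathbb Z^2$ is $mv+\{0,\dots,m-1\}^2$.

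### 2.2 The Tile Assembly Model with Faults

A *tile type* is an unrotatable unit cube with a *color* in $\{0,1\}$ and a *glue* on each face. A glue consists of a label and a nonnegative integer strength. Abutting faces with equal glues bind with that strength. A *configuration* places tiles at some sites of $\Lambda$.

Fix a finite set $U$ of tile types, a temperature $\tau\ge1$, a finite *seed* configuration $\sigma$, and a set $\Phi\subseteq\Lambda$ of *faulty* sites. Our seeds will lie in layer 0, and may be thought of as mounted on a plate beneath the slab.

**Definition 1.** A *$\Phi$-assembly sequence* starts from $\sigma$ and performs a finite or infinite sequence of steps of two kinds.

1. A tile of $U$ is placed at an empty nonfaulty site where it binds with total strength at least $\tau$.
2. The content of a faulty site is replaced by an arbitrary tile, not necessarily from $U$, or by nothing.

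Such a sequence has a limit on $\Lambda-\Phi$. Suppose that no step of the first kind applies to this limit. Then every configuration that agrees with it on $\Lambda-\Phi$ is a *$\Phi$-outcome*.

At *error rate* $\varepsilon$, each site belongs to $\Phi$ independently with probability $\varepsilon$. The sites of the seed are not exempt.

A *pattern* is a partial function $P:\mathbb Z^2\dashrightarrow\{0,1\}$. Its *$m$-scaling* is $P^m(x)=P(\lfloor x/m\rfloor)$. Given $P$ and $m$, a configuration is *accurate* at a point $x$ if both of the following hold.

- The site $(x,2)$ holds a tile of $U$ of color $P^m(x)$ if $x\in\operatorname{dom}P^m$, and is empty otherwise.
- If $x$ is farther than $3m$ from $\operatorname{dom}P^m$, then all three sites over $x$ are empty.

**Definition 2.** Let $\operatorname{dom}P\subseteq[-N,N]^2$. At a given error rate, $U$ *builds* $P$ with radius $N$, scale $m$, tolerance $\delta$, and confidence $\gamma$ if some seed over the $m$-block $0$ satisfies the following conditions.

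1. Every $\emptyset$-outcome is accurate everywhere.
2. With probability at least $\gamma$, the set $\Phi$ is such that every $\Phi$-outcome is accurate at all but a fraction $\delta$ of the points of each $m$-block $v$ with $|v|\le2N$.

### 2.3 Local Determinism

Our targets come from ordinary planar tile assembly systems $\mathcal T$, with colored tile types, any temperature $\tau\ge 1$, and a single seed tile at the origin. Consider an assembly sequence of $\mathcal T$ with result $\alpha$. Let $\mathrm{IN}(p)$ be the set of directions in which the tile at $p$ binds with positive strength when it is placed, and put $\mathrm{IN}(0)=\emptyset$.

**Definition 3** (Soloveichik and Winfree [12]). $\mathcal T$ is *locally deterministic* if it has an assembly sequence whose result $\alpha$ is terminal and satisfies the following for each $p\in\operatorname{dom}\alpha-\{0\}$.

1. The bonds in the directions $\mathrm{IN}(p)$ have total strength exactly $\tau$.
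2. After deleting $p$ and all neighbors $p+u$ with $-u\in\mathrm{IN}(p+u)$, no type other than $\alpha(p)$ can attach at $p$.

**Observation 2.1.** Let $p\neq0$. Suppose that a tile $t$ at $p$ would bind to $\alpha(p+u)$ with positive strength for each $u\in I$, with total strength at least $\tau$. Suppose also that $-u\notin\mathrm{IN}(p+u)$ for each $u\in I$. Then $t=\alpha(p)$ and $I=\mathrm{IN}(p)$.

*Proof.* Terminality gives $p\in\operatorname{dom}\alpha$, and condition 2 gives $t=\alpha(p)$. For $u\in I$, the tile at $p+u$ precedes the tile at $p$, since otherwise $-u\in\mathrm{IN}(p+u)$. Hence $I\subseteq\mathrm{IN}(p)$, and condition 1 forces equality. ∎

Let $X_N$ be the least set containing every $p\in\operatorname{dom}\alpha$ with $|p|\le N$ and $p+\mathrm{IN}(p)\subseteq X_N$. Let $P_{\mathcal T,N}$ be the pattern of colors of $\alpha$ on $X_N$. Intuitively, this is the part of $\alpha$ that grows without leaving $[-N,N]^2$. The sets $X_N$ increase to $\operatorname{dom}\alpha$, and $X_N=\operatorname{dom}\alpha$ if $\alpha$ fits in $[-N,N]^2$.

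### 2.4 Rule Systems

A *rule system* has a set of *locations*, each with a set of possible values. A *fact* is a location together with a value. A *rule* derives one fact from a finite nonempty set of facts, its *premises*.

Let $\sigma$ be a set of facts. Its *closure* $\mathrm{cl}(\sigma)$ is the set of facts derivable from it. We write $\mathrm{cl}(\sigma;D)$ for the set of facts that have a derivation using no location in $D$. A set of facts is *single-valued* if its members have distinct locations.

**Definition 4.** A *run* with seed $\sigma$ and fault set $F$ is a finite sequence of facts at distinct locations outside $F$. Each fact either belongs to $\sigma$ or is the conclusion of a rule each of whose premises occurs earlier or is located in $F$. A fact of the run is *right* if it belongs to $\mathrm{cl}(\sigma)$, and *wrong* otherwise.

Thus a faulty location can supply any premise. A run is never obliged to apply a rule, which is what will let us ignore competition for space. When the locations are sites, we identify a set of points with the set of sites over it.

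### 2.5 A Half-Exponential Function

Put $g(2)=3$. For $x\ge3$, put $g(x)=2^j$ if $x=g(j)$ for some $2\le j<x$, and $g(x)=g(x-1)+1$ otherwise. The first values are $3,4,8,9,10,11,16,32$.

**Lemma 2.2.** The function $g$ is strictly increasing, $g(g(x))=2^x$, and $g(x+1)\le2g(x)$. Moreover, $g$ grows faster than every polynomial, and $g(x)=2^{o(x)}$.

*Proof.* Suppose that $g$ is strictly increasing below $x$, so that $g(j)>j$ there. The only nontrivial case is $x=g(j)$ with $j\ge3$. Then
$$g(x-1)=2^{j-1}+x-1-g(j-1)\qquad\text{and}\qquad x\le g(g(j-1))=2^{j-1}.$$
Hence $2^{j-1}\le g(x-1)<2^j=g(x)$. This proves the first sentence.

We have $g(2^x)=g(g(g(x)))=2^{g(x)}$, so $g(y)\ge2^{g(\lfloor\log y\rfloor)}$. Start from $g(x)\ge x+4$, valid for $x\ge4$, and apply this inequality three times. For large $y$ we obtain the successive lower bounds $8y$, $(y/2)^8$, and $2^{(\lfloor\log y\rfloor/2)^8}$. Finally, if $g(j)\le x<g(j+1)$, then $j=o(x)$ and $g(x)<2^{j+1}$. ∎

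## 3 Impossibility of Polylogarithmic Overhead

The lower bound needs only two targets: the *dot*, with domain $\{0\}$, and the *square*, with domain $[-N,N]^2$. Both have the form $P_{\mathcal T,N}$. The dot comes from an inert seed. The square comes from a seed, four types that extend the axes, and four types that cooperatively fill the quadrants.

**Theorem 3.1.** Fix a tile set, a temperature, and an error rate $0<\varepsilon<1$. Suppose that, for all $N\ge N_0$, the tile set builds both the dot and the square with radius $N$, scale $m(N)$, tolerance $1/2$, and confidence $1/2$. Then, for all large $N$,
$$m(m(N))>\sqrt{\frac{\log N}{6\log(1/\varepsilon)}}.$$

*Proof.* Put $m=m(N)$, $n=\max\{m,N_0\}$, and $\mu=m(n)$. Assume that $6\mu^2\log(1/\varepsilon)\le\log N$.

The seed for the square of radius $n$ lies in a $\mu\times\mu\times3$ box. Its fault-free growth stays within distance $(n+4)\mu$ of that box. It fills layer 2 over a square of side $(2n+1)\mu>2m$.

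Now start from the seed for the dot with radius $N$. For large $N$, there are at least $N$ disjoint $\mu\times\mu\times3$ boxes over $[Nm/2,Nm]^2$. Each is entirely faulty with probability $\varepsilon^{3\mu^2}\ge N^{-1/2}$. So, with probability at least $1-e^{-\sqrt N}$, one of them is entirely faulty.

The adversary writes the seed for the square of radius $n$ in that box and replays its fault-free growth. Since $(n+4)\mu=o(Nm)$, this growth stays in blocks $v$ with $0<|v|\le2N$. It fills layer 2 over a whole $m$-block that should be empty. Continuing with legal attachments in a fair order gives an outcome that violates the tolerance. This contradicts the confidence bound.

Hence $m(n)$ exceeds the stated bound for all large $N$. Since $m(N_0)$ is a constant, we must then have $n=m(N)$. ∎

**Corollary 3.2.** Under these hypotheses, $m(N)$ is not bounded by $2^{(\log\log N)^{O(1)}}$. In particular, it is not polylogarithmic.

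*Proof.* Such a bound would give $m(m(N))\le(\log N)^{o(1)}$. ∎

## 4 The Tile Set $U$

We construct a sequence of rule systems, each of which simulates the next, and turn the first one into tiles.

A *site system* is a rule system whose locations are the sites of $\Lambda$ and whose values are binary words of some length $\ell$. The first bit of a word is its color. The rules are given by a partial function $f$. For a site $s$ in layer $z$, a nonempty set $I$ of directions with $s+I\subseteq\Lambda$, and words $w=(w_u)_{u\in I}$, the rule is
$$\{(s+u,w_u):u\in I\}\ \vdash\ (s,f(z,I,w)).$$

### 4.1 Simulation by Registers

A *register system* is a rule system on a square grid of *cells*. Each cell has $r$ locations, called *registers*, with values in $\{0,1\}$. The premises of a rule lie in the $3\times3$ cells around its conclusion. A *chain* is a sequence of registers, each of which copies its predecessor.

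**Construction 4.1.** Let $\Pi$ be a program text, let $k$ be an integer, and let $Q\ge2\ell$. The register system $V(\Pi,k,\ell,Q)$ repeats the following design in every $Q$-block of cells. We use local coordinates in $\{0,\dots,Q-1\}^2$. Block $v$ has separate equipment for each of the three sites $s=(v,z)$.

1. *Output.* For $i<\ell$, cell $(i,0)$ has an output register $O_i$.

2. *Computing tracks.* There is one track for each possible set $I$. For each $u\in I$ and $i<\ell$, a chain carries output bit $i$ of $s+u$ to cell $(i,\ell)$ of block $v$. It goes up to cell $(i,i)$ of its own block, straight to cell $(i,i)$ of block $v$, and then up.

   Rows $\ell,\dots,Q-1$ hold the computation table of a fixed universal Turing machine, with polynomial slowdown, running $\Pi$ on $(k,z,I,w)$. Here $w$ consists of the words received. The first row is written from left to right, each symbol waiting for its left neighbor and for the input bits destined for its cell. Each later symbol is derived from the three below it, with blanks assumed outside the block.

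   If the result is defined, the machine leaves it as marked bits in the first $\ell$ squares. Otherwise it leaves no marked bits. Chains carry marked bits from the top row to the track's *proposal* registers $Y_i$ in the cells $(i,0)$.

3. *Seed track.* One more track has proposal registers $Y_i$, and no rule writes them.

4. *Arbitration.* Each track has registers $H_i$ in the cells $(i,0)$ and, for $\beta\in\{0,1\}$, the rules
$$H_{i-1}=1,\ Y_i=\beta\ \vdash\ O_i=\beta,\qquad H_{i-1}=1,\ Y_i=\beta,\ O_i=\beta\ \vdash\ H_i=1.$$
   The premise on $H_{-1}$ is omitted.

5. *Paint.* Every cell has a paint register. The bit $O_0$ of the site $(v,2)$ is copied to all paint registers of block $v$, along row 0 and then up the columns.

The numbers of tracks, of registers per tape symbol, and of chains through a cell are all bounded. So $r$ is an absolute constant.

Suppose that $\Pi(k,\cdot)$ computes $f$. We call $Q$ *adequate* if the machine's input fits in a row and the machine always finishes within the table. In that case, a proposal bit of a computing track depends on all of the track's input bits, and it is the corresponding bit of $f(z,I,w)$. Arbitration ensures that a completed output word equals the entire proposal of one track.

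### 4.2 Protection of the Registers

Put $b=9\cdot13^2$.

**Construction 4.2.** We replace each cell by $9b+1$ *holders*. A *quorum* is a set of $6b+1$ holders of one cell. Every holder has its own circuit of two-input gates, whose outputs we regard as locations.

For each register of its cell, a holder has a gate called a *latch*. Its inputs are the outputs of two formulas $\psi_0,\psi_1$, and its rules are $\psi_\beta=1\vdash\beta$. The formula $\psi_\beta$ expresses the following condition:

> For some rule that writes $\beta$ in this register, each premise of the rule is held by the corresponding latches of a quorum.

This is a monotone function of statements of the form "this latch holds this bit." We build it from AND and OR gates, whose only possible output is 1. To make the wiring the same in all cells, we provide a subformula for each of the finitely many conceivable register rules. We switch off an unwanted subformula by deleting the rules of its top gate.

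We lay out these circuits in $\Lambda$, giving each cell a $c$-block of points. Each gate receives a *net*, which is a rooted tree of adjacent sites. The layout has the following properties.

- The nets are disjoint. Each lies over the $3\times3$ cells around its own cell, and its root is in layer 0 of its own cell.
- A root has one child. Its other four neighbors are its *ports*, two on each of the gate's input nets. A port is never a root, and it serves only one gate.
- The net of the first holder's paint latch contains all of layer 2 over its cell. Nothing else uses layer 2.

For a root at the origin, one can take the child $(1,0,0)$, ports $(-1,0,0)$ and $(0,1,0)$ for one input, and ports $(0,-1,0)$ and $(0,0,1)$ for the other. To obtain the rest, draw the periodic wiring diagram in the plane, magnify it, and lift one wire to layer 1 at each crossing. Since $r$ and $b$ are absolute constants, so is $c$. We take it to be a power of 2.

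**Construction 4.3.** Apply Construction 4.2 to $V(\Pi,k,\ell,Q)$. The result has period $M=cQ$. The *address* of a net site consists of its layer and its position modulo $M$. A *wiring value* is a pair $(\beta,a)$ of a bit, which is its color, and an address.

The *wiring rules of phase 0* concern facts in which each site carries its own address. A child copies the bit of its parent, and a root applies the rules of its gate to its ports. A gate rule with two premises reads one designated port of each input. A gate rule with one premise reads both ports of that input.

The *wiring rules* are all horizontal translates of these rules, with the values unchanged. The *phase* of a fact $(s,(\beta,a))$ is $s-a$, reduced horizontally modulo $M$. All facts in one rule have the same phase.

### 4.3 The Hierarchy

Define
$$R_k=2^{(k+1)+(k+2)+\cdots+(g(k)-1)}.$$
Level $k$ will be permitted to build targets of radius at most $R_k$. This limits the harm that a forged seed can do.

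A *payload value* of level $k$ is a tuple $(\mathcal T,N,p,t,I)$. Here $\mathcal T$ is a planar tile assembly system described by at most $g(k)^2$ bits, $|p|\le N\le R_k$, $t$ is a tile type of $\mathcal T$, and $I$ is a set of horizontal directions. The color of the value is that of $t$.

The *payload rules* act in layer 2. They derive $(\mathcal T,N,p,t,I)$ at $s$ from values $(\mathcal T,N,p+u,t_u,I_u)$ at $s+u$, for $u\in I$, under these conditions:

- $p\ne0$, and $-u\notin I_u$ for all $u\in I$;
- $t$ is the first type that binds to every $t_u$ with positive strength, with total strength at least the temperature of $\mathcal T$.

For locally deterministic $\mathcal T$, Observation 2.1 shows that the closure of the *initial fact* $((0,2),(\mathcal T,N,0,\alpha(0),\emptyset))$ is
$$\big\{\big((p,2),(\mathcal T,N,p,\alpha(p),\mathrm{IN}(p))\big):p\in X_N\big\}.\tag{4.1}$$

We encode wiring values of period $2^k$ and payload values of level $k$ as distinct words, color first. Their length $\ell_k$ is a fixed multiple of $g(k)^2$.

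**Lemma 4.4.** There are a program $\Pi$ and site systems $S_k$, for all large $k$, with the following properties.

1. $\Pi(k,\cdot)$ computes the rule function of $S_k$.
2. The rules of $S_k$ are the payload rules of level $k$ and the wiring rules obtained from $V_k=V(\Pi,k+1,\ell_{k+1},2^k/c)$.
3. The block size $2^k/c$ is adequate for $V_k$.

*Proof.* For any text $\Pi$, item 2 describes a site system, since the premises of each rule determine its conclusion. (If $k$ is too small for the construction to make sense, we take no rules.) One algorithm evaluates this system's rule function from $\Pi$ and $k$ in time polynomial in $|\Pi|+g(k)$, reporting when it is undefined. The algorithm only does arithmetic on addresses, consults the fixed layout, looks up symbols of its input, and compares glues of $\mathcal T$. It never executes $\Pi$.

The self-quoting construction in the proof of Kleene's recursion theorem gives a program $\Pi$ that runs this algorithm on its own text, with polynomial overhead. Items 1 and 2 follow. The computations in $V_k$ take time polynomial in $g(k+1)$, which is $2^{o(k)}$ by Lemma 2.2. This gives item 3. ∎

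Fix $k_0$ so large that Lemma 4.4, and the numerical inequalities in section 5, hold for all levels $k\ge k_0$. Neither $\Pi$ nor $c$ depends on $k_0$.

**Construction 4.5.** The temperature is 2, and the tile types of $U$ carry the wiring values of $S_{k_0}$. There is one type for each value whose address is not a root. For each root address there is one type for each rule of its gate, carrying that rule's conclusion.

A tile with bit $\beta$ has a strength-2 glue labeled $(e,\beta)$ on each incident tree edge $e$, where edges are taken modulo the period. A port tile with bit $\beta$ also has a strength-1 glue $(e,\beta)$ on the edge $e$ to the root it serves. A root tile has the two strength-1 glues that its rule reads. All other glues have strength 0.

Tiles of $U$ bind only if they have the same phase. They differ from the wiring rules in two ways: a net can grow backward from a fault, and a phase can include a vertical displacement. Lemma 5.2 accounts for both.

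## 5 Reliable Self-Assembly with $U$

Fix $k\ge k_0$ and put $M=2^k$. The $M$-block $v$ of points of $S_k$ holds block $v$ of $V_k$, and it simulates the sites of $S_{k+1}$ over $v$. For $D\subseteq\mathbb Z^2$, define
$$D^*=\{v:\text{the }3\times3\text{ $M$-blocks around }v\text{ contain more than }b\text{ points of }D\}.$$
A holder is *intact* with respect to $D$ if none of its nets has a site over $D$. Since nets are disjoint,
$$\text{each cell of a block }v\notin D^*\text{ has at most }3b\text{ holders that are not intact.}\tag{5.1}$$

For a single-valued set $\sigma$ of facts of $S_{k+1}$, let $\sigma^V$ be the set of register facts that spell its values on the seed tracks. Let $\mathrm{enc}(\sigma)$ be the set of phase-0 wiring facts that put these bits at the roots of all the corresponding latches.

### 5.1 Growth Around Damage

**Lemma 5.1.** Suppose that $\mathrm{cl}(\sigma)$ is single-valued.

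1. The sets $\mathrm{cl}(\sigma^V)$ and $\mathrm{cl}(\mathrm{enc}(\sigma))$ are single-valued. The output bits in $\mathrm{cl}(\sigma^V)$ are exactly the bits of the facts in $\mathrm{cl}(\sigma)$. A latch's net carries $\beta$ in $\mathrm{cl}(\mathrm{enc}(\sigma))$ exactly when its register holds $\beta$ in $\mathrm{cl}(\sigma^V)$.
2. The set $\mathrm{cl}(\mathrm{enc}(\sigma))$ lies within distance $2M$ of the blocks of the sites occupied in $\mathrm{cl}(\sigma)$. It meets layer 2 of block $v$ only if $\mathrm{cl}(\sigma)$ occupies $(v,2)$.
3. Suppose that $\mathrm{cl}(\sigma;D^*)$ has a fact of color $\beta$ at $(v,2)$, and that $x$ is a point of block $v$ farther than $2c$ from $D$. Then $\mathrm{cl}(\mathrm{enc}(\sigma);D)$ has a fact of color $\beta$ at $(x,2)$.

*Proof.* By induction on derivations, every derivable proposal or output bit for a site $s$ is the corresponding bit of the unique value of $s$ in $\mathrm{cl}(\sigma)$. Indeed, a proposal comes from $\sigma$ or from a rule applied to complete output words of neighbors. The other registers are determined by these bits. Similarly, a latch can derive only a value that its register can derive, and the other gates can derive only 1. So both closures are single-valued.

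Conversely, follow a derivation of a fact in $\mathrm{cl}(\sigma;D^*)$. At each step, the appropriate track proposes the required word, and arbitration copies it to the output. Only the blocks of the premises and the conclusion are used. Thus the output word, and the paint if the site is in layer 2, can be derived in $V_k$ without using a block of $D^*$.

Next, follow such a derivation in $V_k$. We claim that each intact holder derives each register fact of its cell, on the whole net of its latch, without using $D$. This is immediate for seed facts. For other facts it follows by induction, because (5.1) provides a quorum of intact holders for every premise.

Taking $D=\emptyset$ completes the proof of item 1. In item 3, all holders of the cell containing $x$ are intact, so its paint net is derived. For item 2, register facts occur only in occupied blocks and their neighbors, and wiring facts extend at most two cells farther. Layer 2 contains only paint nets. ∎

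### 5.2 The Extent of the Damage

Let $F$ be the set of points beneath faulty sites. Given a finite prefix of a $\Phi$-assembly sequence, list the tiles that are not over $F$ in order of placement, seed first. We call this list a *tile run* with fault set $F$. Each of its tiles carries a wiring fact. The tile is *wrong* if this fact is outside the closure, in $S_{k_0}$, of the seed's facts.

**Lemma 5.2.** Suppose that $\mathrm{cl}(\sigma)$ is single-valued. Let $\xi$ be a nonempty run of $S_k$, or a nonempty tile run if $k=k_0$. Let its fault set be $F$, and let the wiring part of its seed be $\mathrm{enc}(\sigma)$.

Then $S_{k+1}$ has a shorter run $\xi'$, with seed $\sigma$ and fault set $F^*$, that has the following property. If $\xi$ has a wrong wiring fact of phase 0 in block $v$, then either $F$ meets a block within distance 4 of $v$, or $\xi'$ has a wrong fact within distance 3 of $v$.

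*Proof.* Discard everything except the wiring facts of phase 0. We decode these in three steps and then locate the wrong ones.

*From nets to gates.* Consider a net that avoids $F$. Its first fact is at its root, and it is either in the seed or justified by a rule of the gate. All its later facts have the same bit. For runs of $S_k$, this is immediate.

For tile runs, the first tile on the net cannot bind along a tree edge. A tile that is not a root has at most one other positive glue, of strength 1. So the first tile is a root, and it is either in the seed or uses both of its strength-1 glues. Every later tile must use a tree edge, and hence has the same bit.

We therefore obtain a run of the circuit of gates, in which the gates whose nets meet $F$ are faulty.

*From gates to registers.* Consider a cell of a block outside $F^*$. By (5.1), the number $e$ of its holders that are not intact is at most $3b$. Declare a register fact *established* when $6b+1-e$ intact holders have latched it. Two values of one register cannot both be established, because
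$$2(6b+1-e)>9b+1-e.$$

Take an established fact that is not in $\sigma^V$, and an intact holder that contributed to it. That holder's formula fired. So there is a register rule such that each premise had a quorum whose intact members had already latched it. Each premise was therefore established earlier or lies in a block of $F^*$. The established facts, in order, form a run of $V_k$ with seed $\sigma^V$ in which the blocks of $F^*$ are faulty.

*From registers to sites.* For a site $s$ not over $F^*$, record its output word as a fact of $\xi'$ when the last bit is established. By the arbitration rules, this word is the whole proposal of one track. If that is the seed track, the fact belongs to $\sigma$.

Otherwise the word is $f(z,I,w)$, where $w$ consists of the words received by a computing track. For $u\in I$, either $s+u$ is over $F^*$, or the chains from $s+u$ lie in nonfaulty blocks. In the latter case, $w_u$ is the word previously recorded at $s+u$.

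Thus $\xi'$ is a run. It is shorter than $\xi$, since the last bit of each recorded word accounts for at least $3b+1$ facts of $\xi$.

*Locality.* Suppose that $F$ misses all blocks within distance 4 of $v$, and that all facts of $\xi'$ within distance 3 of $v$ are right. Then $F^*$ has no point within distance 3 of $v$.

In blocks within distance 2 of $v$, each established proposal bit is a seed bit or is computed from right words. It is therefore right, by Lemma 5.1(1). The arbitration, output, and paint facts in these blocks are derived from the proposals, so they are right too. The remaining register facts in blocks within distance 1 of $v$ are derived from these outputs, and are also right.

Now consider a latch whose cell is within two cells of block $v$. Its value is seeded or follows by a register rule from right established facts. By Lemma 5.1(1), it is right. Hence so are the values of all formula gates whose cells are within one cell of block $v$. This accounts for every net that meets block $v$. ∎

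The lemma also applies to every other phase. The facts of a nonzero phase $\varphi$, translated by $-\varphi$, form a run (or tile run) of phase 0 with empty seed and a translated fault set. This remains true when $\varphi$ has a vertical component, because fault sets consist of whole columns. Nothing in the proof requires a site to be free when a tile could attach there, so the other phases play no part.

We now pass to all levels. Put
$$L_{k_0}=1,\qquad L_{k+1}=2^kL_k.$$
Thus $L_k\le2^{k^2/2}$ and $L_{g(k)}=R_kL_{k+1}$.

Let $K=K(N)$ be the least integer $k\ge k_0+2$ with $R_k\ge N$, and put $m(N)=L_K$. Let $\mathcal T$ be locally deterministic and described by at most $\log N$ bits. Note that $\log N\le g(K)^2/2$. Let $\sigma_K$ consist of the initial fact for $\mathcal T$ and $N$, and put $\sigma_k=\mathrm{enc}(\sigma_{k+1})$ for $k_0\le k<K$.

Our seed consists of the tiles carrying $\sigma_{k_0}$. It lies in layer 0 over the $m(N)$-block 0. By (4.1) and Lemma 5.1, every $\mathrm{cl}(\sigma_k)$ is single-valued.

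The following sets record the faults of every level in every alignment. Let $F_{k_0}$ be the set of points beneath $\Phi$. Put $x\in F_{k+1}$ if more than $b$ of the points
$$x+L_ku,\qquad u\in\{-2^k,\dots,2^{k+1}-1\}^2,$$
belong to $F_k$. For $i>k_0$, put $Z_i=F_j$ if $i=g(j)$ with $j\ge k_0$, and $Z_i=\emptyset$ otherwise. The *damage* is
$$D_{k_0}=\bigcup_{i>k_0}\{x:x\text{ is within distance }L_i\text{ of }Z_i\}.$$
It depends only on $\Phi$, and it contains $F_{k_0}$.

**Lemma 5.3.** Every wrong tile of every tile run from our seed lies over $D_{k_0}$.

*Proof.* Call a run at level $k$ *placed at* $o\in\mathbb Z^2$ if its fault set is $\{u:o+L_ku\in F_k\}$. The *position* of a fact over $u$ is then $o+L_ku$. The tile run is placed at 0. Applying Lemma 5.2 to a phase with horizontal part $\varphi$ gives a run at level $k+1$ placed at $o+L_k\varphi$. Its seed is $\sigma_{k+1}$ or is empty.

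Start with the wrong tile. Given a wrong wiring fact at level $k$, apply Lemma 5.2 to its phase. We find either a point of $F_k$ within distance $5L_{k+1}$ of its position, or a wrong fact at level $k+1$ within distance $4L_{k+1}$. In the second case, repeat if the new fact is a wiring fact. The runs get shorter, so the process stops at some level $j$. By then the position has moved by at most $8L_j$.

If we stop at a wiring fact, a point of $F_j$ is within a further $5L_{j+1}$.

If we stop at a payload fact, trace wrong premises backward until reaching a fact with a premise in the fault set. Payload rules preserve $N$ and the difference between the underlying point and $p$. So a point of $F_j$ is within a further $(2R_j+1)L_j$.

In both cases the total distance is at most $R_jL_{j+1}=L_{g(j)}$. ∎

### 5.3 The Probability of Damage

Define $D_{k+1}=D_k^*$, using $2^k$-blocks. These sets have long-range dependence, so we separate out a local part. Put $A_{k_0}=\emptyset$ and
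$$A_{k+1}=A_k^*\cup\{v:L_{k+1}v\text{ is within distance }5L_{k+1}\text{ of }Z_{k+1}\}.$$

**Lemma 5.4.** If $u\in D_k$, then either $u\in A_k$, or $L_ku$ is within distance $L_i+4L_k$ of $Z_i$ for some $i>k$.

*Proof.* For $k=k_0$ this follows from the definition. If $v\in D_{k+1}$, then the $3\times3$ blocks around $v$ contain more than $b$ points $u\in D_k$. Each has $|L_ku-L_{k+1}v|\le2L_{k+1}$. If all of them belong to $A_k$, then $v\in A_{k+1}$.

Otherwise, by induction, $L_{k+1}v$ is within distance $L_i+4L_k+2L_{k+1}\le L_i+4L_{k+1}$ of $Z_i$ for some $i\ge k+1$. If $i=k+1$, then again $v\in A_{k+1}$. ∎

Put $C=3\cdot2^{9^{k_0}}$ and $\varepsilon_0=1/(10C)$. Assume that $\varepsilon\le\varepsilon_0$, and write
$$\eta=C\varepsilon,\qquad e_k=\eta\,2^{-g(k)^3}.$$

**Lemma 5.5.** The following hold for all points $x,u$, all $k\ge k_0$, and all $i>k_0$.

1. $\Pr[x\in F_k]\le\eta\,2^{-9^k}$.
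2. $\Pr[x\text{ is within distance }10L_i\text{ of }Z_i]\le e_i/2$.
3. $\Pr[u\in A_k]\le e_k$.

*Proof.* By induction, the event $x\in F_k$ depends only on the faults within distance $3L_k$ of $x$. Likewise, $u\in A_k$ depends only on those within distance $6L_k$ of $L_ku$. Among more than $b=9\cdot13^2$ indices $u$, some ten are congruent modulo 13, and their events are then independent. Each step of either recursion examines $9\cdot4^k$ indices.

For item 1, let $p_k=\Pr[x\in F_k]$. Then $p_{k_0}\le3\varepsilon$ and $p_{k+1}\le(9\cdot4^kp_k)^{10}$. The bound follows because $\eta\le1$ and $(9\cdot4^k)^{10}\le2^{9^k}$.

For item 2, we may assume that $i=g(j)$. Then $g(i)=2^j$, so $9^j\ge2\cdot8^j=2g(i)^3$. There are at most $441\cdot2^{i^2}$ points within distance $10L_i$ of $x$. The probability is therefore at most $441\cdot2^{i^2}\eta\,2^{-2g(i)^3}\le e_i/2$.

For item 3, induction and item 2 give
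$$\Pr[v\in A_{k+1}]\le(9\cdot4^ke_k)^{10}+e_{k+1}/2\le e_{k+1}.$$
The last step uses $g(k+1)^3\le8g(k)^3$ and $2(9\cdot4^k)^{10}\le2^{2g(k)^3}$. ∎

Item 2 explains the choice of $g$. A forgery at level $j$ causes damage of the size of level $g(j)$. That level in turn builds targets of the size of level $g(g(j))$, and the forgery must be unlikely throughout a region that large.

### 5.4 Proof of Correctness

**Theorem 5.6.** There are a finite tile set $U$, constants $\varepsilon_0>0$ and $C$ with $C\varepsilon_0\le 1/10$, and functions $m(N)$ and $\delta(N)\to0$ such that the following holds at temperature 2 for all large $N$.

For every error rate $\varepsilon\le\varepsilon_0$ and every locally deterministic $\mathcal T$ described by at most $\log N$ bits, $U$ builds $P_{\mathcal T,N}$ with radius $N$, scale $m(N)$, tolerance $C\varepsilon+\delta(N)$, and confidence $1-N^{-2}$. Moreover,
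$$m(N)\le2^{(\log N)^{o(1)}}\qquad\text{and}\qquad m(m(N))\le(\log N)^{\log\log N}.$$

*Proof.* Use the seed of subsection 5.2. Write $m=m(N)$ and $P=P_{\mathcal T,N}$.

*Step 1: every outcome contains $\mathrm{cl}(\sigma_{k_0};D_{k_0})$.* We use induction on derivations. Seed tiles outside the damage are never removed. Suppose that the premises of a rule are present, and that the rule avoids the damage. By Construction 4.5, a tile carrying the conclusion can attach unless its site is occupied. So that site is occupied in the outcome. By Lemma 5.3, its tile is not wrong. Since $\mathrm{cl}(\sigma_{k_0})$ is single-valued, the tile carries the required value.

*Step 2: clean points are accurate.* Write $x_k=\lfloor x/L_k\rfloor$. Call $x$ *clean* if $x_k$ is farther than $2c$ from $D_k$ for all $k_0\le k<K$. Suppose that $D_K$ misses $[-N,N]^2$. Then $\mathrm{cl}(\sigma_K;D_K)$ is the whole set (4.1).

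If $x$ is clean and belongs to $\operatorname{dom}P^m$, apply Lemma 5.1(3) at levels $K-1,\dots,k_0$. Together with Step 1, this puts a tile of color $P^m(x)$ at $(x,2)$.

Also, all tiles over a clean point carry facts of $\mathrm{cl}(\sigma_{k_0})$, by Lemma 5.3. By Lemma 5.1(2), these facts meet layer 2 only over $\operatorname{dom}P^m$, and they lie within distance $2(L_K+L_{K-1}+\cdots)\le3m$ of that set. So every outcome is accurate at every clean point.

When $\Phi=\emptyset$, all the sets $D_k$ are empty. This proves condition 1 of Definition 2.

*Step 3: large damage is absent.* Let $\Omega=\{x:|x|\le L_{g(K)}\}$. Its radius is at least $2^KNm$, and it has at most $9\cdot2^{g(K)^2}$ points. Let $E$ be the event that

- no $u\in A_{K-1}$ has $L_{K-1}u\in\Omega$, and
- no $Z_i$ with $i\ge K$ comes within distance $10L_i$ of $\Omega$.

By Lemma 5.5 and the bound $g(K-1)\ge g(K)/2$,
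$$\Pr[\text{not }E]\le9\cdot2^{g(K)^2}\sum_{i\ge K-1}e_i\le18\cdot2^{g(K)^2-g(K)^3/8}.\tag{5.2}$$
On $E$, Lemma 5.4 shows that no $u\in D_{K-1}$ has $L_{K-1}u\in\Omega$. In particular, $D_K$ misses $[-N,N]^2$.

*Step 4: most points of each block are clean.* Call $x$ *exposed* if $x_k$ is within distance $2c$ of $A_k$ for some $k\le K-2$, or if $x$ is within distance $10L_i$ of $Z_i$ for some $i\le K-1$.

On $E$, every unexposed point $x$ of an $m$-block $v$ with $|v|\le2N$ is clean. To see this, suppose that $u\in D_k$ is within distance $2c$ of $x_k$. Step 3 excludes $k=K-1$, and then $u\notin A_k$ because $x$ is unexposed. By Lemma 5.4, $x$ is within distance $L_i+(2c+5)L_k\le10L_i$ of $Z_i$ for some $i>k$. Either $x$ is exposed or $E$ fails, a contradiction.

By Lemma 5.5, a point is exposed with probability at most
$$\sum_{k\ge k_0}\big((4c+1)^2+1\big)e_k\le\eta.$$
This event depends only on the faults within distance $11L_{K-1}$ of the point. Partition each $m$-block into residue classes modulo $32L_{K-1}$. Each class has $4^{K-6}$ points, and these are exposed independently.

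Apply Hoeffding's inequality to each class, and take a union bound over all classes in all the blocks. The probability that some block $v$ with $|v|\le2N$ has more than a fraction $\eta+1/K$ of its points exposed is at most
$$9\cdot2^{g(K)^2}\exp\big(-2\cdot4^{K-6}/K^2\big).\tag{5.3}$$
Since $g(K)=2^{o(K)}$, the sum of (5.2) and (5.3) is at most $2^{-g(K)^2}\le N^{-2}$ for large $N$. Condition 2 of Definition 2 follows, with $\delta(N)=1/K$.

*Step 5: the scale.* For large $N$, minimality of $K$ gives $g(K-1)-1\le\log R_{K-1}<\log N$. Since $g$ is superpolynomial, $K\le(\log N)^{o(1)}$. The first bound follows from $m\le2^{K^2/2}$.

Let $j$ be least with $g(j)>K$. For large $N$ we have $j\ge k_0+2$ and $K\ge g(j-1)\ge j^2$. Hence
$$\log R_j\ge(j+1)+\cdots+K\ge1+\cdots+(K-1)\ge\log m,$$
and so $K(m)\le j$. Also,
$$2^{j-1}=g(g(j-1))\le g(K)\le2g(K-1)\le2(\log N+1).$$
Therefore $j\le\log\log N+3$, and $m(m(N))\le L_j\le2^{j^2/2}\le(\log N)^{\log\log N}$. ∎

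Lathrop, Lutz, and Summers [9, section 5.4] proved that the fibered Sierpinski triangle $\mathbf T$ strictly self-assembles in a locally deterministic system with 51 tile types and a single seed tile. Theorem 5.6 applies to that system.

**Corollary 5.7.** There are finite sets $X_N$ increasing to $\mathbf T$ such that, at every fixed error rate $\varepsilon\le\varepsilon_0$, the tile set $U$ builds $X_N$ with radius $N$, scale $N^{o(1)}$, tolerance $C\varepsilon+o(1)$, and confidence $1-N^{-2}$ for all large $N$.
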